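\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\IDA}{\mathrm{IDA}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Hankel operators at and below the exponent one]{Hankel operators between Bergman spaces\\ at and below the exponent one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, the norm of the big Hankel operator $H_f:A^p_\alpha\to L^q_\beta$ on the unit ball of $\mathbb C^n$, for every integrable symbol and all $0<p<\infty$, $1\le q<\infty$. We also decide when it is compact. At $q=1$ the local distance from $f$ to the holomorphic functions has to be supplemented by a condition on the Bergman projection of $\bar f$. To find it, we describe the Carleson measures for the Bloch space by one explicit integral. For $q<1$ we settle the case of conjugate holomorphic symbols, and we show that the norm problem for general symbols contains the norm problem for arbitrary matrices from $\ell^p$ to $\ell^q$.
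\end{abstract}

\maketitle

\section{Introduction}

Write $\Bn$ for the unit ball of $\mathbb C^n$, $v$ for its volume measure scaled to have mass one, and $\delta(z)=1-|z|^2$. For $t>-1$ let $dv_t=c_t\delta^t\,dv$, with $c_t$ chosen to give a probability measure. The norm or quasi-norm of $L^p_t=L^p(\Bn,dv_t)$ is written $\|\cdot\|_{p,t}$, and the holomorphic functions in $L^p_t$ form the Bergman space $A^p_t$. The Bergman kernel and projection are
$$K^t_w(z)=\frac1{(1-\ip zw)^{n+1+t}},\qquad P_tu(z)=\int_{\Bn}u(w)K^t_w(z)\,dv_t(w).$$
A symbol $f\in L^1_t$ induces the big Hankel operator
$$H^t_fg=fg-P_t(fg),\qquad g\in H^\infty.$$
Given $\alpha,\beta>-1$, we study $H_f=H^\beta_f$ as an operator from $A^p_\alpha$ to $L^q_\beta$.

The problem goes back to Axler \cite{Ax} for conjugate holomorphic symbols, and to Zhu \cite{Zhu92} and Luecking \cite{Lue} for general ones. Pau, Zhao and Zhu \cite{PZZ} proved for $1<p\le q<\infty$ that $H_f$ and $H_{\bar f}$ are simultaneously bounded exactly when $f$ lies in a weighted BMO space. Lv and Zhu \cite{LZ} treated $1<q<p$. A single operator $H_f$ is governed by the local distance from $f$ to the holomorphic functions, which was introduced in \cite{Lue}; see also \cite{LL,HV}. With this tool Hu and Lu \cite{HL} covered all $1<p,q<\infty$ on the disk, and Fan, He, Wang and Zeng \cite{FHWZ} described the absolutely summing Hankel operators on the ball for $p\ge1$ and $q>1$.

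All of this work assumes $q>1$, the range in which $P_\beta$ is bounded on $L^q_\beta$. For $p=q=1$ on the disk, Attele \cite{At} showed that the bounded Hankel operators with conjugate holomorphic symbols correspond to the logarithmic Bloch space. Duan, Guo, Hong and Yan \cite{DGHY} recently extended this to doubling weights. For general symbols, Taskinen and Virtanen \cite{TV} gave sufficient conditions in terms of logarithmic oscillation. We know of no earlier necessary and sufficient condition for general symbols when $q=1$.

Our main results, Theorems \ref{main} and \ref{compact}, characterize boundedness and compactness of a single operator $H_f$ for all $f\in L^1_\beta$, all $\alpha,\beta>-1$, all $0<p<\infty$ and all $1\le q<\infty$. The part with $q>1$ is essentially known, and is included because it needs no extra work. The new part is $q=1$. For example, $H_f:A^1_\beta\to L^1_\beta$ is bounded if and only if the local $L^1$ distance from $f$ to the holomorphic functions is bounded and $P_\beta\bar f$ is a logarithmic Bloch function. A condition of the latter kind is familiar from the theory of Toeplitz operators \cite{WZZ}.

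When $q=1<p$ we are led to the Carleson measures for the Bloch space. On the disk these were studied by Girela, Pel\'aez, P\'erez-Gonz\'alez and R\"atty\"a \cite{GPPR}. They were recently characterized, again on the disk, by B.~Hu and Zhou \cite{HZ} through a capacity built from semidefinite minimization problems. Theorem \ref{bloch} gives a criterion in every dimension that consists of one explicit integral.

For $q<1$, Theorem \ref{small} characterizes boundedness and compactness for conjugate holomorphic symbols. That case is therefore settled for all $0<p,q<\infty$. For general symbols and $q<1$ we obtain less: a test for boundedness on kernel functions if $p\le q$, and no criterion if $q<p$. Theorem \ref{wild} identifies the obstruction. The $\ell^p\to\ell^q$ norm of every finite matrix is comparable to $\|H_f\|$ for some smooth real symbol of arbitrarily small $L^q$ norm.

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for a two-sided estimate. Unless stated otherwise, $C$ depends only on the dimension and the fixed parameters. Integrals with no indicated domain are over $\Bn$.

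\section{Preliminaries and auxiliary results}

Throughout, $0<p,q<\infty$ and $\alpha,\beta>-1$. We put
$$N=n+1+\beta,\qquad \nu=\frac{n+1+\alpha}p,\qquad \gamma=\frac Nq-\nu,$$
$$\frac1s=\max\Big(0,\frac1q-\frac1p\Big),\qquad \frac1{p'}=\max\Big(0,1-\frac1p\Big).$$
Thus $s=p'$ when $q=1$. We fix any radius $r>0$, and any positive integer $k$ for which $b=N+k$ satisfies the first of the inequalities
\begin{equation}\label{bk}
b-\nu>n/p',\qquad \nu>n-n/p'.
\end{equation}
The second one always holds.

Let $L=\log(e/\delta)$, and let $d\tau=\delta^{-n-1}dv$ be the invariant measure. A norm $\|\cdot\|_\sigma$ with one index is that of $L^\sigma(\tau)$. We set $L^\sigma_0(\tau)=L^\sigma(\tau)$ for $\sigma<\infty$, while $L^\infty_0(\tau)$ consists of the bounded functions that tend to zero at the boundary.

The following standard facts can be found in Chapters 1--3 of \cite{ZhuBn}. Let $\varphi_z$ be the involutive automorphism exchanging $0$ and $z$, let $d$ be the Bergman distance, and let $D(z,r)$ be the corresponding ball. Then
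\begin{equation}\label{dist}
d(z,w)=\frac12\log\frac{1+|\varphi_z(w)|}{1-|\varphi_z(w)|}\le\frac12\log\frac{4|1-\ip zw|^2}{\delta(z)\delta(w)}.
\end{equation}
If $d(z,w)$ stays bounded, then $\delta(z)\asymp\delta(w)$ and $|1-\ip az|\asymp|1-\ip aw|$ uniformly in $a$. By an $r$-lattice we mean a maximal $r$-separated sequence $\{a_j\}$. The balls $D(a_j,r)$ then cover $\Bn$, and the concentric balls of any fixed radius have bounded overlap. For $t>-1$ the Forelli--Rudin estimates state that
\begin{equation}\label{FR}
\int\frac{dv_t(w)}{|1-\ip zw|^{n+1+t+c}}\asymp
\begin{cases}1,&c<0,\\ L(z),&c=0,\\ \delta(z)^{-c},&c>0.\end{cases}
\end{equation}

The Bloch space $\Bl$ is normed by $\|h\|_\Bl=|h(0)|+\sup\delta|\nabla h|$. Its elements satisfy $|h(z)-h(w)|\lesssim\|h\|_\Bl\, d(z,w)$, and so $|h|\lesssim \|h\|_\Bl L$. Each $P_t$ maps $L^\infty$ boundedly onto $\Bl$. Testing against $L^\infty$ therefore gives
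\begin{equation}\label{lip}
\|K^t_z-K^t_w\|_{1,t}\lesssim d(z,w).
\end{equation}

\begin{lemma}\label{schur}
Let $1\le\sigma\le\infty$, $x>n/\sigma$ and $y>n-n/\sigma$. Then the operator
$$S_{x,y}u(z)=\int\frac{\delta(z)^x\delta(w)^y}{|1-\ip zw|^{x+y}}\,\frac{1+d(z,w)}{|\varphi_z(w)|^{2n-1}}\,u(w)\,d\tau(w)$$
is bounded on $L^\sigma(\tau)$ and on $L^\sigma_0(\tau)$.
\end{lemma}

\begin{proof}
We have $S_{x,y}\delta^c\lesssim\delta^c$ whenever $n-y<c<x$. For the integral over $D(z,1)$ this follows from the invariance of $\tau$ and the local integrability of $|w|^{1-2n}$. Outside $D(z,1)$, \eqref{dist} allows us to drop the second fraction at the cost of lowering $x$ and $y$ by a small $\eps$, and then \eqref{FR} applies.

Use this with $c=n/\sigma$ for $S_{x,y}$, and with $c=n-n/\sigma$ for the transpose $S_{y,x}$. Schur's test gives boundedness on $L^\sigma(\tau)$. Finally, if $u\in L^\infty_0(\tau)$, $0<c<x$ and $\eps>0$, then $|u|\le\eps+C_\eps\delta^c$. Hence $S_{x,y}u\in L^\infty_0(\tau)$.
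\end{proof}

We call a linear map $T$ from the holomorphic polynomials to $L^q_\beta$ bounded, or compact, if it has such an extension to $A^p_\alpha$. We write $\|T\|$ for the norm of the extension, and $\|T\|=\infty$ if there is none. The extension of $H_f$ agrees with the original formula on $H^\infty$, since every $g\in H^\infty$ is a bounded pointwise limit of polynomials. By Montel's theorem, $T$ is compact if $\|Tg_j\|_{q,\beta}\to0$ for every sequence of polynomials that is bounded in $A^p_\alpha$ and tends to zero locally uniformly.

For continuous $u$ put $u^*(z)=\sup_{D(z,r)}|u|$. For holomorphic $g$ put $g^\#=(\delta^\nu g)^*$.

\begin{lemma}\label{dom}
If $p\le\sigma\le\infty$, then $\|g^\#\|_\sigma\lesssim\|g\|_{p,\alpha}$. If $\|Tg\|_{q,\beta}\le\|Vg^\#\|_q$ for all polynomials $g$, then $\|T\|\lesssim\|V\|_s$. If moreover $V\in L^s_0(\tau)$, then $T$ is compact.
\end{lemma}

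\begin{proof}
Subharmonicity gives $g^\#(z)^p\lesssim\int_{D(z,2r)}|g|^pdv_\alpha$, which implies the first assertion. The second is H\"older's inequality with $\sigma=\max(p,q)$. For the third, split $V$ into a compactly supported part and a part of small norm.
\end{proof}

Our test functions, and their superpositions with a bounded compactly supported density $\lambda$, are
$$e_a(z)=\frac{\delta(a)^{b-\nu}}{(1-\ip za)^b},\qquad E\lambda=\int\lambda(a)\,e_a\,d\tau(a).$$

\begin{lemma}\label{atoms}
The following assertions hold.
\begin{itemize}
\item[(a)] $\|\sum_j\lambda_je_{a_j}\|_{p,\alpha}\lesssim\|\lambda\|_{\ell^p}$ for every separated sequence $\{a_j\}$, with a constant depending on the separation.
\item[(b)] If $p>1$, then $\|E\lambda\|_{p,\alpha}\lesssim\|\lambda\|_p$.
\item[(c)] If $g$ is a polynomial, then $E(c_{\beta+k}\delta^\nu g\one_{\rho\Bn})\to g$ uniformly as $\rho\to1$.
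\end{itemize}
\end{lemma}

\begin{proof}
We have $\delta^\nu\int|\lambda(a)e_a|\,d\tau(a)\le S_{\nu,b-\nu}|\lambda|$. For $p>1$ this gives (b). It also gives (a), if we take $\lambda$ constant on small disjoint balls about the $a_j$. For $p\le1$, (a) follows from \eqref{FR} and the $p$-triangle inequality. The function in (c) is $P_{\beta+k}(g\one_{\rho\Bn})$. It arises from $g$ by multiplying each homogeneous part by a scalar that tends to $1$.
\end{proof}

Let $R=\sum z_j\partial_j$, let $(x)_l=x(x+1)\cdots(x+l-1)$, and put $R_l=(R+N)_l/(N)_l$. Then $R_lK^\beta_w=K_w^{\beta+l}$. For $f\in L^1_\beta$ we define
\begin{equation}\label{mf}
m_f(a)=\int fe_a\,dv_\beta=\delta(a)^{b-\nu}\,\overline{R_kP_\beta\bar f(a)}.
\end{equation}
So $|m_f|$ is the modulus of a weighted derivative of $P_\beta\bar f$. Testing on $e_a$ if $p\le1$, and on $E\lambda$ if $p>1$, we find
\begin{equation}\label{functional}
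\|m_f\|_{p'}\lesssim\sup\Big\{\Big|\int fg\,dv_\beta\Big|:\ g\in H^\infty,\ \|g\|_{p,\alpha}\le1\Big\}.
\end{equation}

\section{Carleson measures for the Bloch space}

In this section $K_w=K^0_w$. For a nonzero finite positive Borel measure $\mu$ on $\Bn$, define
$$\theta_\mu(w)=\frac{\int K_w\,d\mu}{\int|K_w|\,d\mu},\qquad
W_\mu(z)=\int\frac{|\theta_\mu(w)|\,dv(w)}{|1-\ip zw|^{n+1}}.$$
We set $W_\mu=0$ if $\mu$ is zero or infinite.

\begin{theorem}\label{bloch}
Let $0<\sigma<\infty$, and let $\mu$ be a positive Borel measure on $\Bn$. Then
$$\sup_{\|h\|_\Bl\le1}\int|h|^\sigma d\mu\asymp\int\big(\sqrt L+W_\mu\big)^\sigma d\mu,$$
with constants depending only on $n$ and $\sigma$. If these quantities are finite, then
\begin{equation}\label{tail}
\lim_{\rho\to1}\ \sup_{\|h\|_\Bl\le1}\int_{|z|>\rho}|h|^\sigma d\mu=0,
\end{equation}
so the embedding of $\Bl$ into $L^\sigma(\mu)$ is compact.
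\end{theorem}

Since $|\theta_\mu|\le1$, we have $0\le W_\mu\lesssim L$. The theorem thus contains the necessary condition $\int L^{\sigma/2}d\mu<\infty$ and the sufficient condition $\int L^\sigma d\mu<\infty$ of \cite{GPPR}.

The proof is guided by the classical analogy between Bloch functions and martingales with bounded increments. We imitate the Doob decomposition with respect to $\mu$, and $W_\mu$ is the largest possible drift. The remaining part is estimated with a special function of two variables, in the manner of Burkholder.

\begin{lemma}\label{mart}
Let $\mu$ be finite and nonzero, and let $M>\sigma$ be an even integer. Given a measurable function $\phi$ with $|\phi|\le1$, put
$$x_w(z)=\operatorname{Re}\Big[\phi(w)\big(K_w(z)-\theta_\mu(w)|K_w(z)|\big)\Big],\qquad X(z)=\int x_w(z)\,dv(w).$$
Then
$$\int X^ML^{(\sigma-M)/2}\,d\mu\lesssim\int L^{\sigma/2}\,d\mu.$$
\end{lemma}

\begin{proof}
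Let
$$y_w(z)=\frac{\delta(w)^{-1/2}}{|1-\ip zw|^{n+1/2}},\qquad \Theta=\Theta(z,w)=\frac{2|1-\ip zw|}{\delta(w)}\ge1.$$
By the definition of $\theta_\mu$,
\begin{equation}\label{cancel}
\int x_w\,d\mu=0,\qquad |x_w(z)|\le3\,\Theta^{-1/2}y_w(z).
\end{equation}
For $0\le\rho\le1$ set
$$X_\rho(z)=\int_{|u|<\rho}x_u(z)\,dv(u),\qquad Y_\rho(z)=1+\int_{|u|<\rho}y_u(z)\,dv(u).$$
Then $X_1=X$, and $Y_1\asymp L$ by \eqref{FR}.

We first bound the oscillation of these functions. Let $|w|=\rho$. Substitute $u=\rho\zeta$ with $\zeta\in\Bn$, and use $\delta(\rho\zeta)\ge\delta(\zeta)$. This gives
\begin{align*}
|X_\rho(z)-X_\rho(w)|&\le2\|K_{\rho z}-K_{\rho w}\|_{1,0},\\
|Y_\rho(z)-Y_\rho(w)|&\lesssim\|K^{-1/2}_{\rho z}-K^{-1/2}_{\rho w}\|_{1,-1/2},
\end{align*}
where the superscript $-1/2$ is the weight parameter. By \eqref{lip}, both right sides are $\lesssim d(\rho z,\rho w)$. By \eqref{dist},
$$d(\rho z,\rho w)\le\log\frac{2|1-\rho^2\ip zw|}{1-\rho^2}\le\log(2+\Theta).$$
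Hence the point $Z_w(z)=(X_{|w|}(z),Y_{|w|}(z))\in\mathbb R^2$ satisfies
\begin{equation}\label{osc}
|Z_w(z)-Z_w(w)|\lesssim\log(2+\Theta).
\end{equation}

On the half-plane $y\ge1$ consider $U(x,y)=x^My^{(\sigma-M)/2}$. Write $\xi=|x|/\sqrt y$ and $c=(M-\sigma)/2>0$. Then
$$U_y=-c\,\xi^My^{\sigma/2-1},\qquad |U_{xx}|+|U_{xy}|\lesssim(1+\xi)^{M-1}y^{\sigma/2-1}.$$
A displacement of length at most $\Delta\ge1$ within the half-plane changes each of $y$ and $1+\xi$ by a factor of at most $2\Delta$. So the mean value theorem and \eqref{osc} give
\begin{equation}\label{Ux}
|U_x(Z_w(z))-U_x(Z_w(w))|\lesssim\big(\log(2+\Theta)\big)^{C}(1+\xi)^{M-1}Y_{|w|}(z)^{\sigma/2-1}.
\end{equation}
Here and below, $\xi$ is evaluated at $Z_w(z)$.

The functions $X_\rho(z)$ and $Y_\rho(z)$ are absolutely continuous in $\rho$, and $U(0,1)=0$. The chain rule and polar coordinates yield, for $\rho<1$,
$$U(X_\rho(z),Y_\rho(z))=\int_{|w|<\rho}\big[U_x(Z_w(z))\,x_w(z)+U_y(Z_w(z))\,y_w(z)\big]\,dv(w).$$
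The integrand is bounded in $(z,w)$, so we can integrate against $d\mu(z)$ in either order. By the first part of \eqref{cancel}, the result is unchanged if we subtract $U_x(Z_w(w))$ from $U_x(Z_w(z))$. By the second part, the logarithm in \eqref{Ux} is absorbed by $\Theta^{-1/2}$. Consequently $\int U(X_\rho,Y_\rho)\,d\mu$ is at most
$$\int\!\!\int_{|w|<\rho}\big[C(1+\xi)^{M-1}-c\,\xi^M\big]\,Y_{|w|}(z)^{\sigma/2-1}y_w(z)\,dv(w)\,d\mu(z).$$
The bracket is bounded above by a constant. By the chain rule again,
$$\int_{|w|<\rho}Y_{|w|}(z)^{\sigma/2-1}y_w(z)\,dv(w)=\frac2\sigma\big(Y_\rho(z)^{\sigma/2}-1\big)\lesssim L(z)^{\sigma/2}.$$
Since $U\ge0$, we can let $\rho\to1$ and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bloch}]
We may assume that $\mu$ is finite and nonzero. For $T\ge1$ we have
$$|X|^\sigma\le T^\sigma L^{\sigma/2}+T^{\sigma-M}X^ML^{(\sigma-M)/2}.$$
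By Lemma \ref{mart}, every Borel set $\Omega\subset\Bn$ therefore satisfies
\begin{equation}\label{UI}
\int_\Omega|X|^\sigma d\mu\le T^\sigma\int_\Omega L^{\sigma/2}d\mu+CT^{\sigma-M}\int L^{\sigma/2}d\mu.
\end{equation}
Moreover,
\begin{equation}\label{doob}
\operatorname{Re}P_0\phi(z)=X(z)+\int\operatorname{Re}\big(\phi(w)\theta_\mu(w)\big)\,|K_w(z)|\,dv(w).
\end{equation}
Thus $|\operatorname{Re}P_0\phi|\le|X|+W_\mu$. The imaginary part is treated by using $-i\phi$. As $P_0$ maps $L^\infty$ onto $\Bl$, the upper estimate follows from \eqref{UI} with $T=1$. To get \eqref{tail}, take $\Omega=\{|z|>\rho\}$, let $\rho\to1$, and then let $T\to\infty$.

For the lower estimate, denote the supremum in the theorem by $B$. Let $\{a_j\}$ be a $1$-lattice. Comparison of sums with the integrals \eqref{FR} shows that all finite sums $\sum\pm\delta(a_j)^{n+1}K_{a_j}$ have Bloch norm $\lesssim1$, and that
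$$\sum_j\delta(a_j)^{2n+2}|K_{a_j}(z)|^2\asymp L(z).$$
Khinchine's inequality now gives $\int L^{\sigma/2}d\mu\lesssim B$. Finally, choose $\phi$ so that $\phi\theta_\mu=|\theta_\mu|$. Then \eqref{doob} reads $W_\mu=\operatorname{Re}P_0\phi-X$, and \eqref{UI} gives $\int W_\mu^\sigma\,d\mu\lesssim B$.
\end{proof}

\section{Weighted IDA spaces}

Following \cite{Lue,HV,FHWZ}, we measure the integral distance from $f\in L^q_{loc}(\Bn)$ to the holomorphic functions by
$$Gf(z)=G_{q,r}f(z)=\inf_h\Big(\int_{D(z,r)}|f-h|^q\,d\tau\Big)^{1/q},$$
where $h$ is holomorphic on $D(z,r)$. Put
$$\|f\|_{\IDA}=\|\delta^\gamma Gf\|_s,$$
with the value $\infty$ if $f\notin L^q_{loc}(\Bn)$. We write $f\in\IDA$ if this is finite, and $f\in\IDA_0$ if $\delta^\gamma Gf\in L^s_0(\tau)$.

For $u\in C^1(\Bn)$ let $\bar Du(z)=|\bar\partial(u\circ\varphi_z)(0)|$. This quantity is M\"obius invariant and dominates $\delta|\bar\partial u|$. The decomposition below goes back to \cite{Lue}.

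\begin{lemma}\label{dec}
Let $q\ge1$ and $f\in L^q_{loc}(\Bn)$. Then $f=f_1+f_2$, where $f_1$ is smooth and $\omega=\bar Df_1+|f_2|$ satisfies
$$\|\omega u\|_q\lesssim\|u^*\,Gf\|_q$$
for every continuous function $u$.
\end{lemma}

\begin{proof}
Take an $r/8$-lattice $\{a_j\}$. Normalizing the M\"obius translates of one bump function, we obtain a smooth partition of unity $\{\chi_j\}$ with $\operatorname{supp}\chi_j\subset D(a_j,r/4)$ and $\bar D\chi_j\lesssim1$. Let $h_j$ be a best holomorphic approximation to $f$ in $L^q(D(a_j,r/2),\tau)$; it exists by a normal family argument. Its error is at most $Gf(z)$ whenever $d(z,a_j)<r/2$. Put
$$f_1=\sum_j\chi_jh_j,\qquad f_2=\sum_j\chi_j(f-h_j).$$

If $z\in D(a_i,r/4)\cap D(a_j,r/4)$, then subharmonicity on $D(z,r/4)$ gives $|h_j(z)-h_i(z)|\lesssim Gf(z)$. Near such a point $\bar\partial f_1=\sum_j(h_j-h_i)\bar\partial\chi_j$, so $\bar Df_1\lesssim Gf$. Bounded overlap also gives
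$$\int_{D(z,r/4)}|f_2|^qd\tau\lesssim Gf(z)^q.$$
Multiplying by $u^*(z)^q$ and integrating against $d\tau(z)$ proves the estimate for $f_2$.
\end{proof}

For $t>-1$ and $u\ge0$ put
$$Q_tu(z)=\int\frac{u(w)\,|K^t_w(z)|}{|\varphi_z(w)|^{2n-1}}\,dv_t(w).$$
The next estimate is a crude form of Charpentier's formula \cite{Ch} for the minimal solution of the $\bar\partial$-equation.

\begin{lemma}\label{dbar}
If $u\in C^1(\Bn)\cap L^1_t$, then $|u-P_tu|\lesssim Q_t(\bar Du)$.
\end{lemma}

\begin{proof}
Let $A(\rho)$ be the mean of $u$ over the sphere $|w|=\rho$. Then $\rho A'(\rho)$ is the mean of $(R+\bar R)u$, where $\bar R=\sum\bar w_j\bar\partial_j$. The mean of $(R-\bar R)u$ vanishes by rotation invariance. So $|A'(\rho)|$ is at most $2(1-\rho^2)^{-1}$ times the mean of $\bar Du$, and
$$|P_tu(0)-u(0)|\le\int_0^1|A'(\rho)|\,v_t(\{|w|>\rho\})\,d\rho\lesssim\int\frac{\bar Du(w)}{|w|^{2n-1}}\,dv_t(w).$$
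This is the assertion at $0$. For general $z$, apply it to $\tilde u=(u\circ\varphi_z)K^t_z$. We have $\tilde u(0)=u(z)$ and $\bar D\tilde u=|K^t_z|\,(\bar Du)\circ\varphi_z$. The substitution $w\mapsto\varphi_z(w)$ turns $K^t_z(w)\,dv_t(w)$ into $K^t_w(z)\,dv_t(w)$. Hence $P_t\tilde u(0)=P_tu(z)$ and $Q_t(\bar D\tilde u)(0)=Q_t(\bar Du)(z)$.
\end{proof}

We next consider conjugate holomorphic functions. The invariant gradient $\widetilde\nabla F(z)=\nabla(F\circ\varphi_z)(0)$ of a holomorphic function $F$ satisfies
\begin{equation}\label{invgrad}
(\bar D\bar F)^2=|\widetilde\nabla F|^2=\delta\,\big(|\nabla F|^2-|RF|^2\big).
\end{equation}
Let $\kappa=1$ if $n=1$, and $\kappa=1/2$ if $n>1$. We call the parameters \emph{admissible} if
$$\gamma+\kappa>n/s,\qquad\text{or}\qquad s=\infty\ \text{ and }\ \gamma+\kappa=0.$$
For $s=\infty$ this is the threshold that appears in \cite{PZZ}.

\begin{proposition}\label{hol}
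Let $F$ be holomorphic on $\Bn$. Then $\|\bar F\|_{\IDA}\asymp\|\delta^\gamma\widetilde\nabla F\|_s$, and $\bar F\in\IDA_0$ if and only if $\delta^\gamma|\widetilde\nabla F|\in L^s_0(\tau)$. If $F$ is not constant, then $\bar F\in\IDA$ forces the parameters to be admissible, and $\bar F\in\IDA_0$ forces $\gamma+\kappa>n/s$.
\end{proposition}

\begin{proof}
The first two assertions follow from
$$|\widetilde\nabla F(z)|\lesssim G\bar F(z)\lesssim\|\one_{D(z,2r)}\widetilde\nabla F\|_s.$$
By invariance it suffices to check this at $z=0$. For the left inequality, note that $\bar F-h$ is harmonic and $\bar\partial(\bar F-h)=\bar\partial\bar F$. The interior estimates for harmonic functions in terms of $L^q$ means hold for every $q>0$; see \cite{FS}. For the right inequality, take $h=\overline{F(0)}$ and use the subharmonicity of the powers of $|\nabla F|$.

Now let $F$ be nonconstant. If $n=1$, put $\Phi=F'$. If $n>1$, choose $j$ with $\partial_jF\not\equiv0$, choose $i\ne j$, and put $\Phi=\bar z_i\partial_jF-\bar z_j\partial_iF$. This is not identically zero, because $\bar\partial_i\Phi=\partial_jF$. In both cases $|\widetilde\nabla F|\ge\delta^\kappa|\Phi|$, by \eqref{invgrad} and Lagrange's identity.

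On each complex line through $0$, $|\Phi|$ is the modulus of a holomorphic function. Its $L^s$ means over the spheres $|z|=\rho$ are thus nondecreasing. So the means of $\delta^\gamma|\widetilde\nabla F|$ are at least $c_F(1-\rho)^{\gamma+\kappa}$ for $\rho$ near $1$, with $c_F>0$. The remaining assertions follow.
\end{proof}

\section{Bounded Hankel operators}

Adding a constant to $f$ does not change $H_f$, so nothing is lost by assuming that $\int f\,dv_\beta=0$. With $m_f$ as in \eqref{mf}, put $d\mu_f=|m_f|^{p'}d\tau$ when $p>1$, and define
$$\Lambda_f=\begin{cases}0,&q>1,\\ L,&q=1,\ p\le1,\\ \sqrt L+W_{\mu_f},&q=1,\ p>1.\end{cases}$$

\begin{theorem}\label{main}
Let $0<p<\infty$, $1\le q<\infty$ and $\alpha,\beta>-1$. Let $f\in L^1_\beta$ satisfy $\int f\,dv_\beta=0$. Then $H_f:A^p_\alpha\to L^q_\beta$ is bounded if and only if $\delta^\gamma Gf$ and $\Lambda_fm_f$ belong to $L^s(\tau)$. Moreover,
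$$\|H_f\|\asymp\|\delta^\gamma Gf\|_s+\|\Lambda_fm_f\|_s.$$
\end{theorem}

The proof rests on three propositions. The first holds for all exponents and uses Luecking's randomization argument \cite{Lue93}.

\begin{proposition}\label{nec}
Let $0<p,q<\infty$ and $f\in L^1_\beta$. Then $\|f\|_{\IDA}\lesssim\|H_f\|$. If $H_f$ is compact, then $f\in\IDA_0$.
\end{proposition}

\begin{proof}
Suppose that $H_f$ is bounded. We have $H_fe_a=e_a(f-h)$, where $h=P_\beta(fe_a)/e_a$ is holomorphic on $\Bn$. Also $|e_a|\asymp\delta(a)^{-\nu}$ on $D(a,2r)$. Hence $f\in L^q_{loc}(\Bn)$ and
\begin{equation}\label{local}
\delta(a)^\gamma G_{q,2r}f(a)\lesssim\|\one_{D(a,2r)}H_fe_a\|_{q,\beta}.
\end{equation}
This proves the estimate when $s=\infty$. If $H_f$ is compact, then the functions $|H_fe_a|^q$ are uniformly integrable, so the right side tends to zero as $|a|\to1$.

Now let $q<p$. Take an $r$-lattice $\{a_j\}$, a finitely supported sequence $\lambda$, and independent random signs $\epsilon_j$. Bounded overlap, Khinchine's inequality and Lemma \ref{atoms} give
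$$\sum_j|\lambda_j|^q\|\one_{D(a_j,2r)}H_fe_{a_j}\|^q_{q,\beta}
\lesssim\mathbb E\Big\|H_f\sum_j\epsilon_j\lambda_je_{a_j}\Big\|^q_{q,\beta}
\lesssim\|H_f\|^q\|\lambda\|^q_{\ell^p}.$$
By duality in $\ell^{p/q}$ and \eqref{local}, the sequence $\delta(a_j)^\gamma G_{q,2r}f(a_j)$ has $\ell^s$ norm $\lesssim\|H_f\|$. It remains to note that $Gf\le G_{q,2r}f(a_j)$ on $D(a_j,r)$.
\end{proof}

\begin{proposition}\label{suf}
Let $q\ge1$, $f\in L^1_\beta\cap\IDA$, $t\ge\beta$ and $q(t+1)>\beta+1$. Then for $g\in H^\infty$,
\begin{equation}\label{Ht}
\|H^t_fg\|_{q,\beta}\lesssim\|g^\#\,\delta^\gamma Gf\|_q.
\end{equation}
If $q=1$, then also
\begin{equation}\label{mol}
\int|H^t_fe_a(z)|\,(1+d(z,a))\,dv_\beta(z)\lesssim S_{b-\nu,\nu}(\delta^\gamma Gf)(a).
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{dec} with $u=\delta^{N/q}g$ gives
$$\|\omega g\|_{q,\beta}\lesssim\|g^\#\delta^\gamma Gf\|_q<\infty.$$
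In particular $f_2g$ and $f_1g$ belong to $L^1_t$. Apply Lemma \ref{dbar} to $f_1g$, and use $|P_t(f_2g)|\le Q_t|f_2g|$. We obtain
\begin{equation}\label{ptw}
|H^t_fg|\lesssim\omega|g|+Q_t(\omega|g|).
\end{equation}
Let $x=N/q$ and $y=n+1+t-N/q$. For $u\ge0$ we have $\delta^xQ_tu\lesssim S_{x,y}(\delta^xu)$. The assumption on $t$ says that $y>n-n/q$. So $Q_t$ is bounded on $L^q_\beta$ by Lemma \ref{schur}, and \eqref{Ht} follows.

Let $q=1$. The kernel of $S_{x,y}$ contains a spare factor $1+d(z,w)$, and
$$1+d(z,a)\le(1+d(z,w))(1+d(w,a)).$$
Hence $Q_t$ is bounded on $L^1((1+d(\cdot,a))\,dv_\beta)$, uniformly in $a$. By \eqref{ptw}, the left side of \eqref{mol} is $\lesssim\|\omega u\|_1$, where $u=\delta^N|e_a|(1+d(\cdot,a))$. Since $u^*\asymp u$ and $N=\gamma+\nu$, Lemma \ref{dec} gives \eqref{mol}.
\end{proof}

For $q=1$ the choice $t=\beta$ is excluded. The next result isolates the part of $H_f$ that the local condition does not control.

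\begin{proposition}\label{key}
Let $q=1$, $f\in L^1_\beta\cap\IDA$ and $\int f\,dv_\beta=0$. Then
$$\|H_fe_a+m_f(a)K^\beta_a\|_{1,\beta}\le V(a),\qquad a\in\Bn,$$
for a function $V$ with $\|V\|_{p'}\lesssim\|f\|_{\IDA}$. If $f\in\IDA_0$, then $V\in L^{p'}_0(\tau)$.
\end{proposition}

\begin{proof}
Take $t=\beta+b$. For $g\in H^\infty$, the function $u=H^t_fg$ is in $L^1_\beta$ by \eqref{Ht}. Hence $P_t(fg)$ lies in $A^1_\beta$ and is reproduced by $P_\beta$. It follows that
\begin{equation}\label{swap}
H_fg=u-P_\beta u,\qquad\int u\,dv_\beta=\int fg\,dv_\beta-\int fg\,dv_t.
\end{equation}

With $g=1$ this gives $|P_tf(0)|\le\|H^t_f1\|_{1,\beta}\lesssim\|f\|_{\IDA}$. Since $\delta(w)^b|e_a(w)|\lesssim\delta(a)^{b-\nu}$, the number
$$c(a)=\int fe_a\,dv_t=\int(H^t_f1)\,e_a\,dv_t+P_tf(0)\,e_a(0)$$
satisfies $|c(a)|\lesssim\delta(a)^{b-\nu}\|f\|_{\IDA}$.

With $g=e_a$, the two identities in \eqref{swap} give
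$$H_fe_a+m_f(a)K^\beta_a=u-\int u(w)\,(K^\beta_w-K^\beta_a)\,dv_\beta(w)+c(a)K^\beta_a.$$
By \eqref{lip}, \eqref{mol} and \eqref{FR}, we may therefore take
$$V=C\,S_{b-\nu,\nu}(\delta^\gamma Gf)+C\,\|f\|_{\IDA}\,\delta^{b-\nu}L.$$
The stated properties of $V$ follow from \eqref{bk} and Lemma \ref{schur}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{nec} we may assume that $f\in\IDA$. If $q>1$, the theorem follows from \eqref{Ht} with $t=\beta$ and Lemma \ref{dom}.

Let $q=1$. For bounded compactly supported $\lambda$, Proposition \ref{key} gives
\begin{equation}\label{super}
\Big\|H_fE\lambda+\int\lambda(a)m_f(a)K^\beta_a\,d\tau(a)\Big\|_{1,\beta}\le\int|\lambda|V\,d\tau.
\end{equation}
Testing against $L^\infty$ and using $P_\beta L^\infty=\Bl$, we also have
\begin{equation}\label{dual}
\Big\|\int\lambda(a)m_f(a)K^\beta_a\,d\tau(a)\Big\|_{1,\beta}\asymp\sup_{\|h\|_\Bl\le1}\Big|\int\lambda\,m_f\,\bar h\,d\tau\Big|.
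\end{equation}
Lemma \ref{atoms}(c) and Fatou's lemma now show that every polynomial $g$ satisfies
\begin{equation}\label{upper}
\|H_fg\|_{1,\beta}\lesssim\int g^\#V\,d\tau+\sup_{\|h\|_\Bl\le1}\int g^\#|m_fh|\,d\tau.
\end{equation}

Suppose that $p\le1$. The upper estimate follows from \eqref{upper}, the bound $|h|\lesssim L$, and Lemma \ref{dom}. Conversely, Propositions \ref{key} and \ref{nec} give
$$L(a)|m_f(a)|\asymp\|m_f(a)K^\beta_a\|_{1,\beta}\le\|H_fe_a\|_{1,\beta}+V(a)\lesssim\|H_f\|.$$

Suppose that $p>1$. Theorem \ref{bloch}, applied to $\mu_f$ with $\sigma=p'$, says that
$$\sup_{\|h\|_\Bl\le1}\|m_fh\|_{p'}\asymp\|\Lambda_fm_f\|_{p'}.$$
The upper estimate follows from \eqref{upper} and H\"older's inequality. Conversely, by \eqref{super}, Lemma \ref{atoms}(b) and Proposition \ref{nec}, the quantities in \eqref{dual} are $\lesssim\|H_f\|\,\|\lambda\|_p$. By duality, $\|m_fh\|_{p'}\lesssim\|H_f\|$ whenever $\|h\|_\Bl\le1$.
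\end{proof}

Let $MO_qf$ be defined like $G_{q,r}f$, with the infimum restricted to constants. For $1<p\le q$, the following consequence is the boundedness theorem of \cite{PZZ}.

\begin{coro}\label{both}
Under the hypotheses of Theorem \ref{main}, the operators $H_f$ and $H_{\bar f}$ are both bounded if and only if the three functions $\delta^\gamma MO_qf$, $\Lambda_fm_f$ and $\Lambda_{\bar f}m_{\bar f}$ belong to $L^s(\tau)$.
\end{coro}

\begin{proof}
Theorem \ref{main} holds for every radius, and $Gf$ and $G\bar f$ are at most $MO_qf$. So it is enough to show that
$$MO_qf(z)\lesssim G_{q,2r}f(z)+G_{q,2r}\bar f(z).$$
We may take $z=0$. Let $h_1$ and $h_2$ be holomorphic approximations to $f$ and $\bar f$ in $L^q(D(0,2r),\tau)$, with total error $\eps$. Then the harmonic function $h_1-\bar h_2$ has norm at most $\eps$. Hence $|\partial h_1|=|\partial(h_1-\bar h_2)|\lesssim\eps$ on $D(0,r)$. The constant $h_1(0)$ thus approximates $f$ there with error $\lesssim\eps$.
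\end{proof}

For $p=q=1$ and $\alpha=\beta$ we can take $k=1$. The conditions of Theorem \ref{main} then read
$$\sup G_{1,r}f<\infty,\qquad\sup\delta L\,|(R+N)P_\beta\bar f|<\infty,$$
and the second one says that $P_\beta\bar f$ is a logarithmic Bloch function. For $n=1$, $\beta=0$ and holomorphic $\bar f$ we recover Attele's theorem. In general no logarithmic decay of the oscillation is needed. For instance, every bounded radial symbol satisfies both conditions, because its projection is constant.

\section{Compact Hankel operators}

\begin{theorem}\label{compact}
Under the hypotheses of Theorem \ref{main}, $H_f:A^p_\alpha\to L^q_\beta$ is compact if and only if $\delta^\gamma Gf$ and $\Lambda_fm_f$ belong to $L^s_0(\tau)$. In particular, if $1\le q<p$, then every bounded $H_f$ is compact.
\end{theorem}

\begin{proof}
By Proposition \ref{nec} we may assume that $f\in\IDA_0$. If $q>1$, compactness follows from \eqref{Ht} and Lemma \ref{dom}. So let $q=1$. The function $V$ of Proposition \ref{key} then lies in $L^{p'}_0(\tau)$.

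Suppose that $p>1$. Necessity follows from Theorem \ref{main}. For sufficiency, let $g_j$ be polynomials with $\|g_j\|_{p,\alpha}\le1$ that tend to zero locally uniformly. Split the integrals in \eqref{upper} at $|a|=\rho$. The inner parts tend to zero as $j\to\infty$. By H\"older's inequality, the outer parts are dominated by
$$\|V\one_{\{|a|>\rho\}}\|_{p'}+\sup_{\|h\|_\Bl\le1}\Big(\int_{|a|>\rho}|h|^{p'}d\mu_f\Big)^{1/p'}.$$
This tends to zero as $\rho\to1$, by \eqref{tail}. So $\|H_fg_j\|_{1,\beta}\to0$.

Suppose that $p\le1$. Sufficiency follows from \eqref{upper} and Lemma \ref{dom}, applied to $V+L|m_f|$. Conversely, let $H_f$ be compact. Then $Lm_f$ is bounded, so $m_f(a)\to0$ as $|a|\to1$. For each $\rho<1$, Proposition \ref{key} gives
$$\|m_f(a)K^\beta_a\|_{1,\beta}\le\frac{|m_f(a)|}{(1-\rho)^N}+\int_{|z|>\rho}|H_fe_a|\,dv_\beta+V(a).$$
The functions $H_fe_a$ are uniformly integrable. Letting first $|a|\to1$ and then $\rho\to1$, we conclude that $L(a)m_f(a)\to0$.
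\end{proof}

By the same proof as before, Corollary \ref{both} holds for compactness, with $L^s_0(\tau)$ in place of $L^s(\tau)$. Proposition \ref{hol} and \eqref{mf} give the following special case.

\begin{coro}
Let $0<p<\infty$, $1\le q<\infty$ and $F\in A^1_\beta$ with $F(0)=0$. Then $H_{\bar F}:A^p_\alpha\to L^q_\beta$ is bounded if and only if $\delta^\gamma|\widetilde\nabla F|$ and $\Lambda_{\bar F}\,\delta^{b-\nu}R_kF$ belong to $L^s(\tau)$. It is compact if and only if they belong to $L^s_0(\tau)$.
\end{coro}

\section{Hankel operators with $q<1$}

Throughout this section $0<q<1$. For conjugate holomorphic symbols the logarithm disappears, and the answer depends on $q$ only through the threshold of Proposition \ref{hol}.

\begin{theorem}\label{small}
Let $0<q<1$, $0<p<\infty$ and $\alpha,\beta>-1$, and let $F\in A^1_\beta$ be nonconstant. Then $H_{\bar F}:A^p_\alpha\to L^q_\beta$ is bounded if and only if the parameters are admissible and
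$$\delta^{b-\nu}R_kF\in L^{p'}(\tau).$$
It is compact if and only if it is bounded and $\gamma+\kappa>n/s$.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{Pq}
The following assertions hold.
\begin{itemize}
\item[(a)] If $q(n+1+t)>N$, then $\|Q_tu\|_{q,\beta}\lesssim\|u^*\|_{q,\beta}$ for all continuous $u\ge0$.
\item[(b)] If $t\ge\beta$, then $P_t:L^1_\beta\to L^q_\beta$ is compact.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take an $r/2$-lattice $\{a_j\}$, and let $u_j$ be the supremum of $u$ on $D(a_j,r/2)$. The $\tau$-integral of $|\varphi_z|^{1-2n}$ over this ball is bounded uniformly in $z$ and $j$. Therefore
$$Q_tu\lesssim\sum_ju_j\,\delta(a_j)^{n+1+t}|K^t_{a_j}|.$$
The $q$-triangle inequality and \eqref{FR} give $\|Q_tu\|_{q,\beta}^q\lesssim\sum_ju_j^q\delta(a_j)^N\lesssim\|u^*\|^q_{q,\beta}$.

(b) Fix $q<q_1<1$ and a sufficiently small $\eps>0$. We have $\delta(w)^{t-\beta}|K^t_w|\lesssim|K^\beta_w|$. So H\"older's inequality and \eqref{FR} give
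$$\|P_tu\|_{q_1,\beta}\lesssim\|P_tu\|_{1,\beta+\eps}\lesssim\|u\|_{1,\beta}.$$
A bounded sequence in $A^{q_1}_\beta$ has a pointwise convergent subsequence. By uniform integrability, this subsequence converges in $L^q_\beta$.
\end{proof}

\begin{lemma}\label{expand}
Let $F\in A^1_\beta$, let $l\ge1$ be an integer, and put $F_j=\delta^j\,(R)_jF$. Then
\begin{equation}\label{repr}
F(z)=\int R_lF(w)\,K^\beta_w(z)\,dv_{\beta+l}(w).
\end{equation}
Furthermore, there are constants $C_j$ such that every polynomial $g$ satisfies
\begin{equation}\label{exp}
H_{\bar F}g=H^{\beta+l}_{\bar F}g-\sum_{j=1}^lC_j\,P_{\beta+l-j}(g\bar F_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi\in A^1_\beta$. Cauchy's estimates give $R_l\Phi\in A^1_{\beta+l}$. If $g$ is holomorphic near the closed ball, then
\begin{equation}\label{pairing}
\int g\,\bar\Phi\,dv_\beta=\int g\,\overline{R_l\Phi}\,dv_{\beta+l}.
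\end{equation}
Indeed, $\|z^m\|_{2,\beta}^2=m!/(N)_{|m|}$, and $R_l$ multiplies the monomial $z^m$ by $(N+l)_{|m|}/(N)_{|m|}$. Taking $\Phi=F$ and $g=K^\beta_z$ gives \eqref{repr}.

Since $R$ is a derivation, Vandermonde's identity for rising factorials gives
$$(R+N)_l(FK^\beta_z)=\sum_{j=0}^l\binom lj\big((R)_jF\big)\,(N)_{l-j}\,K^{\beta+l-j}_z.$$
Use this in \eqref{pairing} with $\Phi=FK^\beta_z$. The left side is $P_\beta(\bar Fg)(z)$, and the term $j=0$ on the right is $P_{\beta+l}(\bar Fg)(z)$. The other terms form the sum in \eqref{exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Put $\psi=|m_{\bar F}|=\delta^{b-\nu}|R_kF|$. The conditions on the parameters are necessary by Propositions \ref{nec} and \ref{hol}. If $H_{\bar F}$ is bounded, apply the sub-mean value inequality on $\frac12\Bn$ to the holomorphic function $P_\beta(\bar Fg)=\bar Fg-H_{\bar F}g$. It gives
$$\Big|\int\bar Fg\,dv_\beta\Big|=|P_\beta(\bar Fg)(0)|\le C_F\|g\|_{p,\alpha}.$$
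So $\psi\in L^{p'}(\tau)$ by \eqref{functional}.

Conversely, assume that the parameters are admissible and that $\psi\in L^{p'}(\tau)$. For $c>0$ put
$$J_c(z)=\int\frac{\delta(z)^c\,\delta(w)^\nu}{|1-\ip zw|^{N+c}}\,\psi(w)\,d\tau(w),$$
so that $J_c^*\asymp J_c$. We have
$$|\widetilde\nabla K^\beta_w(z)|\lesssim\delta(z)^\kappa|1-\ip zw|^{-N-\kappa}.$$
This is immediate for $n=1$. For $n>1$ it follows from \eqref{invgrad} and the inequality $|w|^2-|\ip zw|^2\le2|1-\ip zw|$. Differentiating \eqref{repr} with $l=k$, we obtain
\begin{equation}\label{Jb}
|\widetilde\nabla F|\lesssim J_\kappa,\qquad|F_j|\lesssim J_j\lesssim J_\kappa\quad(j\ge1).
\end{equation}

We claim that $\delta^\gamma J_\kappa\in L^s(\tau)$, and that $\delta^\gamma J_\kappa\in L^s_0(\tau)$ if $\gamma+\kappa>n/s$. Suppose first that $\gamma+\kappa>n/s$. Put $\vartheta=1/s-1/p'$, so that $0\le\vartheta\le1/q-1$. Since $\gamma-(N-\nu)=N(1/q-1)>n\vartheta$, we can choose $x$ with
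$$\max(n/p',\,N-\nu+\kappa)<x<\gamma+\kappa-n\vartheta.$$
Then $\delta^\gamma J_\kappa\lesssim\delta^{\gamma+\kappa-x}\cdot S_{x,\nu}\psi$. The first factor is in $L^{1/\vartheta}_0(\tau)$ and the second is in $L^{p'}(\tau)$. Their product is therefore in $L^s_0(\tau)$. In the remaining case $s=\infty$ and $\gamma+\kappa=0$. Then $p<1$, the function $\psi$ is bounded, and $\nu=N/q+\kappa>N+\kappa$. So $\delta^\gamma J_\kappa$ is bounded by \eqref{FR}, and the claim is proved.

Now use \eqref{exp}, with $l$ so large that $q(N+l-k)>N$. Consider the first term and the terms with $j<k$. By Lemma \ref{dbar} and \eqref{Jb}, each of them is dominated pointwise by $Q_t(|g|J_\kappa)$ for some $t>\beta+l-k$. By Lemma \ref{Pq}(a), their $L^q_\beta$ norms are $\lesssim\|g^\#\delta^\gamma J_\kappa\|_q$. Lemma \ref{dom} shows that they define bounded operators, which are compact if $\gamma+\kappa>n/s$.

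For $j\ge k$, \eqref{Jb} and \eqref{bk} give
$$\delta^{N-\nu}|F_j|\lesssim S_{N+j-\nu,\nu}\psi\in L^{p'}(\tau).$$
So $g\mapsto g\bar F_j$ is bounded from $A^p_\alpha$ to $L^1_\beta$, by the case $q=1$ of Lemma \ref{dom}. The corresponding terms of \eqref{exp} are compact by Lemma \ref{Pq}(b).
\end{proof}

We turn to general symbols. When $p\le q$, a standard use of atomic decomposition gives the following test.

\begin{proposition}\label{test}
If $0<p\le q<1$ and $f\in L^1_\beta$, then $\|H_f\|\asymp\sup_a\|H_fe_a\|_{q,\beta}$.
\end{proposition}

\begin{proof}
Only the upper estimate needs proof. Given a polynomial $g$, choose $\rho<1$ with $\|g(\cdot/\rho)\|_{p,\alpha}\le2\|g\|_{p,\alpha}$. By \cite[Theorem 2.30]{ZhuBn}, which applies because $b>\nu$, we can write $g(\cdot/\rho)=\sum\lambda_je_{a_j}$ with $\|\lambda\|_{\ell^p}\lesssim\|g\|_{p,\alpha}$. Then
$$g=\sum_j\lambda_j\Big(\frac{\delta(a_j)}{\delta(\rho a_j)}\Big)^{b-\nu}e_{\rho a_j}.$$
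This series converges uniformly on $\Bn$, so $H_f$ may be applied term by term. The quotients are at most $1$. The $q$-triangle inequality and $\|\lambda\|_{\ell^q}\le\|\lambda\|_{\ell^p}$ finish the proof.
\end{proof}

Our last result shows that the two quantities behind Theorem \ref{small} do not control $\|H_f\|$ for general symbols. It also shows that any two-sided formula for $\|H_f\|$ would have to evaluate the $\ell^p\to\ell^q$ norms of all matrices.

\begin{theorem}\label{wild}
Let $0<q<1$ and $0<p<\infty$. For every finite square matrix $M$ and every $\eps>0$, there is a real-valued $f\in C_c^\infty(\frac12\Bn)$ such that
$$\|f\|_{q,\beta}+\|f\|_{\IDA}+\|m_f\|_{p'}<\eps,\qquad\|H_f\|\asymp\|M\|_{\ell^p\to\ell^q}.$$
The constants do not depend on $M$, its size, or $\eps$.
\end{theorem}

\begin{proof}
We may assume that $\|M\|_{\ell^p\to\ell^q}=1$. We first realize $M$ as an operator from $A^p_\alpha$ to $A^q_\beta$. Fix distinct points $\zeta_j$ on the unit sphere, one for each row of $M$. For $\rho$ near $1$ the points $\rho\zeta_j$ are $1$-separated. By Lemmas \ref{dom} and \ref{atoms}, the maps
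$$\Gamma_\rho g=\big((1-\rho^2)^\nu g(\rho\zeta_j)\big)_j,\qquad\Sigma_\rho\lambda=\sum_j\lambda_je_{\rho\zeta_j}$$
between $A^p_\alpha$ and $\ell^p$ then have norms $\lesssim1$. Also, $\Gamma_\rho\Sigma_\rho$ tends to the identity matrix as $\rho\to1$.

Let $\Gamma'_{\rho'}$ and $\Sigma'_{\rho'}$ be the analogous maps for $A^q_\beta$, and put $T=\Sigma'_{\rho'}M\Gamma_\rho$. Since $\Gamma'_{\rho'}T\Sigma_\rho\to M$, we have $\|T\|\asymp1$ for all $\rho$ and $\rho'$ close to $1$. The norm of the functional $g\mapsto Tg(0)$ tends to zero as $\rho'\to1$, uniformly in $\rho$. Fix $\rho'$ so that this norm is a sufficiently small multiple of $\eps$.

Next we make $T$ symmetric. In terms of the inner product of $L^2_\beta$,
$$Tg=\sum_{i,j}M_{ij}\ip g{u_j}_\beta\,w_i,\qquad u_j=(1-\rho^2)^\nu K^\beta_{\rho\zeta_j},$$
where the $w_i$ are now fixed functions, holomorphic near the closed ball. If $w$ is holomorphic near the closed ball, then $\ip gw_\beta=\ip{g(c\,\cdot)}{w(\cdot/c)}_\beta$ for some $c<1$. So $\ip{\cdot}w_\beta$ is bounded on $A^p_\alpha$, and it is the norm limit of the functionals given by the Taylor polynomials of $w$. Since $q<1$, \eqref{FR} gives $\|u_j\|_{q,\beta}\lesssim(1-\rho^2)^\nu$. Hence the formal adjoint
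$$T^\dagger g=\sum_{i,j}\overline{M_{ij}}\ip g{w_i}_\beta\,u_j$$
satisfies $\|T^\dagger\|\to0$ as $\rho\to1$.

Choose $\rho$ close to $1$, and then replace the $u_j$ and $w_i$ in $T+T^\dagger$ by Taylor polynomials of high degree. The resulting operator $T_1$ can be made as close to $T$ as we wish. It is a finite sum over multi-indices,
$$T_1g=\sum_{m,m'}c_{mm'}\,\partial_a^m\bar\partial_a^{m'}\big[g(a)K^\beta_a\big]\Big|_{a=0},\qquad c_{mm'}=\overline{c_{m'm}}.$$
By this symmetry, the differential operator has real coefficients when written in real coordinates.

Finally we produce the symbol. Put $\Pi_ag=g(a)K^\beta_a$. The map $a\mapsto\Pi_a$ is smooth, with values in the Banach space of bounded operators from $A^p_\alpha$ to $H^\infty$. Replacing derivatives by difference quotients, we approximate $T_1$ in that space by a finite real linear combination of operators $\Pi_a$ with $|a|<1/4$. Now spread each point mass into a smooth bump of radius $\eta$ and the same $v_\beta$-integral. This gives a real function $f\in C_c^\infty(\frac12\Bn)$. As $\eta\to0$, the operator
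$$g\mapsto P_\beta(fg)=\int f(a)\,\Pi_ag\,dv_\beta(a)$$
converges in norm to that linear combination, while $\|f\|_{q,\beta}^q=O(\eta^{2n(1-q)})$ tends to zero.

Because $f$ is supported in $\frac12\Bn$, we have $\|f\|_{\IDA}\lesssim\|f\|_{q,\beta}$ and $\|fg\|_{q,\beta}\lesssim\|f\|_{q,\beta}\|g\|_{p,\alpha}$. So $\|H_f+T\|$ can be made arbitrarily small, and then $\|H_f\|\asymp1$. The functional $g\mapsto\int fg\,dv_\beta=P_\beta(fg)(0)$ is arbitrarily close to $g\mapsto Tg(0)$. By \eqref{functional} and the choice of $\rho'$, we can thus arrange that $\|m_f\|_{p'}<\eps/2$, which completes the proof.
\end{proof}

\end{document}
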